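# One edge away from linkless: graphs that force knots of arbitrarily large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattman, Naimi, Pavelescu and Pavelescu found an intrinsically knotted graph that becomes linklessly embeddable when one edge is deleted, and also when one edge is contracted. We show that graphs with these two properties can force arbitrarily complicated knots. We construct such graphs with $n$ vertices and maximum degree three, every embedding of which contains a knot of genus $\Omega(n)$, a link with linking number $\Omega(n)$, and, for each fixed $k$, a knot with Conway coefficient $|a_{2k}|=\Omega(n^{2k})$. These orders of growth are optimal for our graphs. The main tool is a Conway–Gordon type congruence for every coefficient of the Conway polynomial.

## 1. Introduction

Embeddings are piecewise linear embeddings in $\mathbb R^3\subset S^3$. A graph is *intrinsically knotted* (IK) if every embedding of it contains a nontrivial knot. It is *linklessly embeddable* (nIL) if some embedding contains no nontrivial two-component link. Write the Conway polynomial of a knot as $\nabla_K(z)=\sum_k a_{2k}(K)z^{2k}$. The genus and the crossing number satisfy $\deg\nabla_K\le 2g(K)\le \operatorname{cr}(K)$.

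### Previous results

Robertson, Seymour and Thomas [RST] proved that no nIL graph is IK. Foisy [F2] found an IK graph that becomes nIL when a vertex is deleted. Mattman, Naimi, Pavelescu and Pavelescu [MNPP] strengthened this by finding an IK graph $G_{11,35}$ with edges $e,f$ such that $G_{11,35}-e$ and $G_{11,35}/f$ are nIL. The recent survey [MP] lists many further IK graphs which, like these, have Colin de Verdière invariant $5$. In all these examples, what is established is a knot with odd $a_2$, which may be a trefoil.

More complicated knots are known to be forced by large *complete* graphs. Flapan [Fl] showed that these force arbitrarily large $|\operatorname{lk}|$ and $|a_2|$. Shirai and Taniyama [ST] obtained lower bounds of orders $n$ and $n^2$, respectively, for $K_n$. See also [FMN, MN]. Like the Conway–Gordon theorems [CG], these results concern only $\operatorname{lk}$ and $a_2$. They do not force large genus, since $a_2$ is unbounded on knots of genus one. I know of no earlier result forcing knots of arbitrarily large genus in all embeddings of a graph, even for complete graphs.

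### New results

**Theorem 1.** Let $N\ge 25$ and $m=\lfloor (N-3)/11\rfloor$. There is a graph $G_N$ with $4N+2$ vertices and maximum degree three, with adjacent edges $e,f$, such that $G_N-e$ and $G_N/f$ are nIL, while every embedding of $G_N$ contains:

- **(a)** for each $1\le k\le m/2$, a knot with $a_{2k}$ odd, and hence a knot of genus at least $\lfloor m/2\rfloor$;
- **(b)** at least $\lfloor m/2\rfloor$ different nontrivial knot types;
- **(c)** a two-component link with $|\operatorname{lk}|\ge m/84$;
- **(d)** for each $1\le k\le m/2$, a knot with $|a_{2k}|\ge c_kN^{2k}$, where $c_k>0$ depends only on $k$.

On the other hand, $G_N$ has an embedding in which all knots satisfy $g\le N/2$ and $|a_{2k}|\le\binom N{2k}$, and all two-component links satisfy $|\operatorname{lk}|\le N/2$.

The case $k=1$ of (a) recovers the existence theorem of [MNPP], with a larger graph. By [MNPP, Section 5], an IK graph that becomes nIL after one edge deletion has Colin de Verdière invariant $5$. So this holds for every $G_N$, and in particular $G_N$ has no $K_7$ minor.

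Taking $N=22k+3$ gives a consequence for complete graphs.

**Corollary 2.** Every embedding of $K_{88k+14}$ contains a knot with $a_{2k}$ odd, and so a knot of genus at least $k$.

Bridge number cannot be added to the list in Theorem 1, whatever graphs are used.

**Proposition 3.** If $G/f$ is nIL for some edge $f$, then $G$ has an embedding in which every knot has bridge number at most two.

To prove Theorem 1, we route two disjoint paths along three parallel rails. The paths can exchange rails using the free one. We construct a signed sum of routings that behaves, modulo $2$, like the difference produced by a crossing change between the paths. Then $2k$ such sums detect $a_{2k}$. No computer calculation is used.

### Results used without proof

An embedding is *flat* if every cycle bounds a disk whose interior misses the graph.

**(R1)** A graph is nIL if and only if it has a flat embedding, if and only if it has an embedding with all linking numbers zero [RST]. A graph that becomes planar after deleting one vertex is nIL [S]. A flat embedding of a planar graph lies on a $2$-sphere [W, RST].

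**(R2)** In every generic plane drawing of $K_{3,3}$, the number of crossings between nonadjacent edges is odd [vK].

**(R3)** *The Chmutov–Khoury–Rossi formula* [CKR]. Let $d$ be even. A set $S$ of $d$ crossings in a based oriented knot diagram determines a based arrow diagram $A_S$, with arrows pointing from overpass to underpass. Let $\varepsilon(S)$ be the product of the signs of these crossings. Then
$$a_d(K)=\sum_{|S|=d}\varepsilon(S)\,c(A_S),$$
where $c(A)\in\{0,1\}$ is the indicator that $A$ is "one-component and ascending".

We need only the following property of $c$. For a chord diagram $D$, put $w(D)=1$ if doubling all its chords produces a single circle, and $w(D)=0$ otherwise. For any base point, *the sum of $c$ over all ways of orienting the chords of $D$ equals $w(D)$.*

The function $w$ does not depend on the base point. It vanishes if some chord has consecutive endpoints. For the diagram $D_d$ consisting of $d$ diameters, with $d$ even, we have $w(D_d)=1$. Indeed, after doubling, arc $j$ of the circle is followed by arc $j+d+1 \pmod{2d}$, and $\gcd(d+1,2d)=1$.

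## 2. The graphs

The vertices of $G_N$ are $u$, $v$, the *hubs* $h_1,\dots,h_N$, and the pairs $(x,t)$ with $x\in\mathbb Z_3$ and $1\le t\le N$. The edges are:

- the *spokes*, joining $h_t$ to $(x,t)$ for all $x,t$;
- the *rail edges* $e_{x,t}$, from $(x,t)$ to $(x,t+1)$, for $1\le t<N$;
- four more rail edges: $e_{0,0}$ from $u$ to $(0,1)$, $e_{1,0}$ from $v$ to $(1,1)$, $e_{0,N}$ from $(0,N)$ to $u$, and $e_{1,N}$ from $(1,N)$ to $v$;
- the edge $f=uv$.

Rail edges are oriented as indicated. The edges $e_{x,t}$ with fixed $x$ form *rail $x$*. Put $e=e_{0,0}$.

**Lemma 4.** The graphs $G_N-e$ and $G_N/f$ are nIL.

*Proof.* We first recall why a $\nabla Y$ move preserves the nIL property. In a flat embedding, the triangle bounds a disk whose interior misses the graph. Draw the $Y$ in this disk and delete the edges of the triangle. Each pair of disjoint cycles in the new embedding is isotopic to a pair in the old one, and so has linking number zero. Now (R1) applies.

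Let $H$ be obtained from $G_N$ by replacing each hub and its spokes by a triangle on its three neighbours. Then $H-u-v$ is planar: draw it as $N$ nested triangles. Hence $H/f$ becomes planar after deleting one vertex. So does $H-e$, since $u$ has degree one in $H-e-v$. Both graphs are nIL by (R1). The graphs $G_N/f$ and $G_N-e$ arise from them by $N$ successive $\nabla Y$ moves. ∎

**The upper bounds in Theorem 1.** Draw rails $0$ and $1$ as concentric circles, with rail $0$ inside, and draw rail $2$ as an arc outside both. Put $f$ and the hubs in the annulus between the circles. Each spoke from $h_t$ to $(2,t)$ crosses rail $1$ once, and there are no other crossings. Any choice of overpasses gives an embedding in which every knot and link has a diagram with at most $N$ crossings. The upper bounds follow, using (R3) for $a_{2k}$.

## 3. Signed sums of routings

### Routings

A *state* is a pair $s=(s^P,s^Q)$ of distinct elements of $\mathbb Z_3$. Two states are *adjacent* if they differ in exactly one coordinate. The six states form a hexagon
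$$01\to21\to20\to10\to12\to02\to01 .$$
Let $\rho$ be the indicated rotation, and put $o=01$. Explicitly,
$$\rho(x,x+1)=(x-1,x+1),\qquad \rho(x,x-1)=(x,x+1). \tag{1}$$
Interchanging the two coordinates is the map $\rho^3$, so it commutes with $\rho$.

A *walk* is a sequence of states in which consecutive terms are equal or adjacent. Consider a walk $(s_0,\dots,s_N)$ with $s_0=o$ and $s_N\in\{01,10\}$. It determines two strands in $G_N$: a strand $P$ starting at $u$, and a strand $Q$ starting at $v$. Strand $\alpha\in\{P,Q\}$ uses the rail edges $e_{s_t^\alpha,t}$ for $0\le t\le N$. When $s^\alpha_{t-1}\neq s^\alpha_t$, it changes rails through $h_t$.

While one strand changes rails, the other stays on the third rail. So the strands can meet only at their ends. If $s_N=01$, they are two disjoint cycles. If $s_N=10$, they form one cycle, which we base at $u$ and traverse as $P$ followed by $Q$. Rail edges are always traversed in their given direction.

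Let $\mathcal W$ be the set of walks $(s_0,\dots,s_{11})$ with $s_0=s_{11}=o$. Given $\omega=(\omega_1,\dots,\omega_m)\in\mathcal W^m$, concatenate these walks. Extending the result by a constant walk gives a pair of disjoint cycles $L(\omega)$. Extending it instead by a fixed walk from $01$ to $10$ gives a single cycle $K(\omega)$. The latter is possible because $N-11m\ge3$.

*Block $i$* consists of the rail edges $e_{x,\,11(i-1)+t}$ with $1\le t\le 10$. It contains two *slots*: the slot $i^-$, where $t=3,4,5$, and the slot $i^+$, where $t=6,7,8$.

Each slot $\sigma$ consists of three oriented arcs, indexed by $x\in\mathbb Z_3$. Together with the spokes at their ends, these arcs form a theta graph. For $x\in\{1,2\}$, the *ring* $z_{\sigma,x}$ is the cycle in this theta graph that runs forward along arc $x$ and backward along arc $0$. Each block has four rings, and rings in different blocks are disjoint.

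### The signed sums

For a formal real combination $\nu=\sum_j b_j\gamma_j$ of distinct walks and a function $F$ on walks, write $\nu[F]=\sum_j b_jF(\gamma_j)$. The *mass* of $\nu$ is $\nu[1]$, and its *norm* is $\sum_j|b_j|$.

**Lemma 5.** For every state $s$ there is an integer combination $U_s$ of walks $(s_0,\dots,s_5)$ from $o$ to $s$ such that, for every function $F$ on states,
$$U_s[F(s_t)]=\begin{cases}F(o),&t\le 2,\\ F(s),&t\ge3.\end{cases}$$
In order around the hexagon, starting from $o$, the norms of the $U_s$ are $1,1,3,5,3,1$.

*Proof.* Fix a shortest path $o=g_0,\dots,g_r=s$ in the hexagon. For $t_1<\dots<t_r$, let $\langle t_1,\dots,t_r\rangle$ be the walk that moves from $g_{j-1}$ to $g_j$ between times $t_j-1$ and $t_j$, and otherwise stands still. On this walk,
$$F(s_t)=F(o)+\sum_{j=1}^r\mathbf 1[t_j\le t]\,\bigl(F(g_j)-F(g_{j-1})\bigr).$$
For $r=0$, let $U_s$ be the constant walk. For $r=1,2,3$, take respectively
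$$\langle3\rangle,\qquad \langle2,3\rangle+\langle3,4\rangle-\langle2,4\rangle,$$
$$\langle1,2,3\rangle+\langle3,4,5\rangle+\langle1,3,5\rangle-\langle1,2,5\rangle-\langle1,4,5\rangle .$$
In each case the mass is $1$, and the signed distribution of each $t_j$ is the unit mass at $3$. The claim follows. ∎

Let $V_s$ be the time reversal of $U_s$, regarded as a combination of walks $(s_6,\dots,s_{11})$ from $s$ to $o$. Thus $V_s[F(s_t)]$ equals $F(s)$ for $t\le8$ and $F(o)$ for $t\ge9$.

If $s$ and $s'$ are equal or adjacent, bilinear concatenation gives a combination $U_sV_{s'}$ of elements of $\mathcal W$. Define
$$\xi=\sum_s\bigl(U_sV_{\rho s}-U_sV_s\bigr).$$
Its norm is at most
$$(1+3+15+15+3+1)+(1+1+9+25+9+1)=84.$$

Let $X^\alpha_{x,t}=\mathbf 1[s_t^\alpha=x]$, the indicator that strand $\alpha$ uses rail $x$ at time $t$.

**Lemma 6.** We have $\xi[1]=0$ and $\xi[X^\alpha_{x,t}]=0$. For $t\le t'$,
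$$\xi[X^\alpha_{x,t}X^\beta_{y,t'}]=\begin{cases}M^{\alpha\beta}(x,y),& t\in\{3,4,5\}\text{ and } t'\in\{6,7,8\},\\0,&\text{otherwise,}\end{cases}$$
where
$$M^{PP}(x,y)=M^{QQ}(x,y)=\mathbf 1[y=x-1]-\mathbf 1[y=x],$$
$$M^{PQ}(x,y)=M^{QP}(x,y)=\mathbf 1[y=x+1]-\mathbf 1[y=x-1].$$
All row and column sums of these matrices are zero.

*Proof.* Every $U_s$ and $V_s$ has mass $1$. So $\xi$ annihilates every function of $(s_0,\dots,s_5)$. It also annihilates every function of $(s_6,\dots,s_{11})$, because $\sum_s(V_{\rho s}-V_s)=0$.

For $t\le5<t'$, the required value is
$$\sum_sU_s[X^\alpha_{x,t}]\,\bigl(V_{\rho s}[X^\beta_{y,t'}]-V_s[X^\beta_{y,t'}]\bigr).$$
If $t\le2$, the first factor does not depend on $s$, and the sum vanishes. If $t'\ge9$, the second factor vanishes. Otherwise the sum equals
$$\sum_{s:\,s^\alpha=x}\bigl(\mathbf 1[(\rho s)^\beta=y]-\mathbf 1[s^\beta=y]\bigr).$$
For $\alpha=P$, formula (1) gives the stated matrices. The case $\alpha=Q$ follows because $\rho$ commutes with interchanging coordinates. ∎

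Suppose that $\Phi$ is a function on $\mathcal W^m$, and that a combination $\nu_i$ of elements of $\mathcal W$ is given for each block $i$ in a set $J$. We write $\nu_J[\Phi]$ for the result of applying $\nu_i$ in the variable $\omega_i$ for every $i\in J$. This is a function of the remaining variables. When all $\nu_i=\xi$, we write $\xi_J[\Phi]$.

## 4. A Conway–Gordon congruence for every Conway coefficient

Fix an arbitrary embedding of $G_N$. The spokes form a forest. By shrinking its components, we may choose a diagram in which no crossing involves a spoke. We ignore $f$, which no routing uses. Every crossing is then between oriented rail edges, and its sign does not depend on the routing. We regard $a_d=a_d(K(\omega))$ and $\operatorname{lk}=\operatorname{lk}(L(\omega))$ as functions on $\mathcal W^m$.

For distinct slots $\sigma,\tau$, let $n_{\sigma\tau}(x,y)$ be the sum of the signs of the crossings where arc $x$ of $\sigma$ passes over arc $y$ of $\tau$. If the slots lie in different blocks, then for $x,y\in\{1,2\}$,
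$$\operatorname{lk}(z_{\sigma,x},z_{\tau,y})=n_{\sigma\tau}(x,y)-n_{\sigma\tau}(x,0)-n_{\sigma\tau}(0,y)+n_{\sigma\tau}(0,0).\tag{2}$$
For each block $i$, put
$$\lambda_i=\sum_{x,y\in\mathbb Z_3}M^{PQ}(x,y)\bigl(n_{i^-i^+}(x,y)+n_{i^+i^-}(y,x)\bigr).$$

**Lemma 7.** Every $\lambda_i$ is odd.

*Proof.* Use times relative to block $i$. The two slots and the spokes of $h_3,h_6,h_9$ form a subdivision of $K_{3,3}$, with parts $\{h_3,h_6,h_9\}$ and $\{(x,6):x\in\mathbb Z_3\}$.

Since spokes have no crossings, the crossings between nonadjacent edges of this $K_{3,3}$ are exactly those between arc $x$ of $i^-$ and arc $y$ of $i^+$ with $x\ne y$. Each of them contributes $\pm1$ to $\lambda_i$, and no other crossing contributes. Apply (R2). ∎

Up to sign, $\lambda_i$ is the Simon invariant of this $K_{3,3}$.

Let $J$ be a set of $d$ blocks. A *pattern* on $J$ is a triple $(I,\pi,\chi)$, where:

- $I$ is a subset of $J$;
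- $\pi$ is a perfect matching of the $2|I|$ slots of $I$ that never pairs two slots of the same block;
- $\chi$ colours each slot of $I$ with $P$ or $Q$.

A pattern determines a chord diagram $D(I,\pi,\chi)$ with $d$ chords. Its circle is a $P$-interval followed by a $Q$-interval. Each slot of $I$ gives one point, on the interval of its colour, and these points are joined according to $\pi$. Each block of $J\setminus I$ gives one point on each interval, and these two points are joined. On each interval the points appear in the order of time.

Define the integer
$$Z(I,\pi,\chi)=\sum_{\mathbf x}\ \prod_{i\in I}M^{\chi(i^-)\chi(i^+)}(x_{i^-},x_{i^+})\prod_{\{\sigma,\tau\}\in\pi}\operatorname{lk}(z_{\sigma,x_\sigma},z_{\tau,x_\tau}),\tag{3}$$
where $\mathbf x$ assigns a value $x_\sigma\in\{1,2\}$ to each slot of $I$.

**Theorem 8.** Let $d\ge2$ be even. If $|J|>d$, then $\xi_J[a_d]=0$. If $|J|=d$, then
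$$\xi_J[a_d]=\prod_{i\in J}\lambda_i+\sum_{\substack{(I,\pi,\chi)\\ I\neq\emptyset}}w\bigl(D(I,\pi,\chi)\bigr)\,Z(I,\pi,\chi)\prod_{i\in J\setminus I}\lambda_i ,\tag{4}$$
and consequently, in every embedding,
$$\xi_J[a_d]\equiv1\pmod 2 .$$

*Proof.* **Step 1: expansion.** Give the points of $e_{x,t}$ times in $(t,t+1)$, increasing along the edge, so that all preimages of crossings have distinct times. A set $S$ of $d$ crossings has a set $\widetilde S$ of $2d$ preimages on the graph.

A colouring $\psi:\widetilde S\to\{P,Q\}$ determines a based arrow diagram $A(S,\psi)$: list the $P$-points in time order, and then the $Q$-points in time order. Let $X_p^\alpha(\omega)$ be the indicator that strand $\alpha$ of $K(\omega)$ passes through the point $p$. By (R3),
$$a_d(K(\omega))=\sum_{S,\psi}\varepsilon(S)\,c\bigl(A(S,\psi)\bigr)\prod_{p\in\widetilde S}X_p^{\psi(p)}(\omega).\tag{5}$$

If $p$ lies in block $i$, then $X^\alpha_p$ is one of the functions of $\omega_i$ in Lemma 6. If $p$ lies in no block, then $X^\alpha_p$ is constant. Hence $\xi_J$ annihilates a term of (5) unless every block of $J$ contains at least two points of $\widetilde S$. This proves the claim for $|J|>d$.

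Now let $|J|=d$. By Lemma 6, a surviving term has exactly one point in each of the $2d$ slots of $J$, and no other points. So $\psi$ colours these slots and $S$ matches them. The arrow diagram depends only on the colouring, the matching, and which slot of each pair is the overpass. If the points of block $i$ lie on arc $x$ of $i^-$ and arc $y$ of $i^+$, that block contributes the factor $M^{\psi(i^-)\psi(i^+)}(x,y)$.

**Step 2: blocks whose two slots are matched with each other.** If the two slots have the same colour, the endpoints of their chord are consecutive, so $c=0$.

Otherwise the chord joins the $P$-interval to the $Q$-interval. Its position does not depend on which slot has which colour. Fix the direction of its arrow, that is, the colour of the overpass. The overpass may lie in $i^-$ or in $i^+$. Summing over both possibilities and over all crossings gives the factor $\lambda_i$, because $M^{PQ}=M^{QP}$. This factor is the same for both directions of the arrow.

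**Step 3: the other blocks.** Let $I$ be the set of remaining blocks, and let $\pi$ and $\chi$ be the matching and colouring of their slots. Fix a direction for each chord of $\pi$. Summing over crossings gives
$$\sum_{\mathbf x}\ \prod_{i\in I}M^{\chi(i^-)\chi(i^+)}(x_{i^-},x_{i^+})\prod_{\sigma\to\tau}n_{\sigma\tau}(x_\sigma,x_\tau),\tag{6}$$
where now each $x_\sigma$ ranges over $\mathbb Z_3$.

Write $\delta_0,\delta_1,\delta_2$ for the standard basis of $\mathbb R^{\mathbb Z_3}$. A matrix with zero row and column sums satisfies
$$M=\sum_{x,y\in\{1,2\}}M(x,y)\,(\delta_x-\delta_0)\otimes(\delta_y-\delta_0).$$
Substituting this in (6) and using (2) shows that (6) equals $Z(I,\pi,\chi)$. Since the linking number is symmetric, this value does not depend on the directions of the arrows.

**Step 4: summation.** For a fixed pattern, every orientation of the $d$ chords thus carries the same factor $Z(I,\pi,\chi)\prod_{i\in J\setminus I}\lambda_i$. The sum of $c$ over these orientations is $w(D(I,\pi,\chi))$. The unique pattern with $I=\emptyset$ has $Z=1$ and diagram $D_d$, for which $w=1$. This proves (4).

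**Step 5: parity.** On patterns with $I\ne\emptyset$, interchanging the two colours is an involution without fixed points. It preserves $Z$, because $M^{PP}=M^{QQ}$ and $M^{PQ}=M^{QP}$. It also preserves $w$, because exchanging the two intervals only moves the base point of the chord diagram. So the sum in (4) is even. The first term is odd by Lemma 7. ∎

**Proof of Theorem 1(a) and (b).** Let $1\le k\le m/2$. Choose a set $J$ of $2k$ blocks, and fix the walks in all other blocks. By Theorem 8, an integer combination of the numbers $a_{2k}(K(\omega))$ is odd. So one of these numbers is odd, which proves (a).

The same combination annihilates $a_0,a_2,\dots,a_{2k-2}$. Hence the $\mathbb F_2$-span of the polynomials $\nabla_{K(\omega)}\bmod 2$ contains a polynomial with lowest term $z^{2k}$. This is also true for $k=0$. The span therefore has dimension at least $\lfloor m/2\rfloor+1$. So at least $\lfloor m/2\rfloor$ different Conway polynomials other than $1$ occur, which proves (b). ∎

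## 5. The size of the invariants

A *transversal* of disjoint sets $B_1,\dots,B_r$ is a set consisting of one element from each.

**Lemma 9.** Let $\Phi:\mathcal W^m\to\mathbb R$, and let $B_1,\dots,B_r$ be disjoint sets of blocks. For each block $i$ in their union, let $\nu_i$ have mass zero and norm at most $C$. Suppose that $\nu_J[\Phi]$ is constant whenever $|J|=r$. Then
$$\Bigl|\sum_{J\text{ transversal}}\nu_J[\Phi]\Bigr|\le C^r\max|\Phi| .$$

*Proof.* The hypotheses imply $\nu_J[\Phi]=0$ for $|J|>r$. Choose probability measures $\mu_i$ on $\mathcal W$ with $\mu_i\ge|\nu_i|/C$ pointwise. Then $\mu_i\pm\nu_i/C$ are also probability measures.

For $\epsilon\in\{\pm1\}^r$, choose the $\omega_i$ independently, with law $\mu_i+\epsilon_p\nu_i/C$ when $i\in B_p$. Hold all other variables fixed. Let $E(\epsilon)$ be the expectation of $\Phi$, so that $|E(\epsilon)|\le\max|\Phi|$.

Expand the product measure, and average $\epsilon_1\cdots\epsilon_rE(\epsilon)$ over $\epsilon$. The term using $\nu_i$ exactly for $i\in J$ survives only if $|J|\le r$ and $J$ meets every $B_p$ in an odd number of blocks. Such a $J$ is a transversal. The average is therefore $C^{-r}\sum_{J\text{ transversal}}\nu_J[\Phi]$. ∎

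**Proof of Theorem 1(c).** The linking number of $L(\omega)$ is the sum of the signs of the crossings of $P$ over $Q$. Lemma 6 therefore gives $\xi_{\{i\}}[\operatorname{lk}]=\lambda_i$. Apply Lemma 9 with $r=1$, $B_1=\{1,\dots,m\}$ and $\nu_i=\operatorname{sgn}(\lambda_i)\,\xi$. By Lemma 7,
$$m\le\sum_i|\lambda_i|\le84\max|\operatorname{lk}|.\qquad∎$$

For (d), we distinguish whether the linking between different blocks is small or large. If it is small, the first term of (4) dominates. If it is large, we use the next lemma. It is a version of Goussarov's bracelet construction (see [BN]). For $d=2$ it is essentially the $D_4$ lemma of Foisy [F1] and Taniyama–Yasuhara [TY].

**Lemma 10.** For each block $i$, let $z_i$ be a linear combination of its four rings, with coefficients in $[-1,1]$. There are combinations $\eta_i$ of mass zero and norm at most $200$ such that, for even $d$ and $|J|=2d$,
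$$\eta_J[a_d]=\sum_\pi w(\pi)\prod_{\{i,j\}\in\pi}\operatorname{lk}(z_i,z_j).$$
Here $\operatorname{lk}$ is extended bilinearly, and $\pi$ runs over the perfect matchings of the ordered set $J$, regarded as chord diagrams.

*Proof.* Let $\{x,y\}=\{1,2\}$, and consider the adjacent states $s=(x,y)$ and $s'=(0,y)$. To the ring $z_{i^-,x}$ assign $(U_s-U_{s'})V_s$. To the ring $z_{i^+,x}$ assign $U_s(V_s-V_{s'})$. Each has mass zero and norm at most $50$. Extend linearly to obtain $\eta_i$ from $z_i$.

By Lemma 5, for a point $p$ of block $i$ we have $\eta_i[X_p^Q]=0$, while $\eta_i[X^P_p]$ is the coefficient in $z_i$ of the rail edge containing $p$.

Apply $\eta_J$ to (5). A surviving term has exactly one point in each block of $J$, and all these points have colour $P$. For a fixed directed matching $\pi$, summing over crossings gives $\prod_{\{i,j\}\in\pi}\operatorname{lk}(z_i,z_j)$, whatever the directions. Summing $c$ over the directions gives $w(\pi)$. ∎

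**Lemma 11.** For every $h$ there is $\gamma_h\in(0,1]$ with the following property. Given real polynomials $q_1,\dots,q_h$ of degree at most two on a cube of any dimension, some point of the cube satisfies $|q_j|\ge\gamma_h\max|q_j|$ for all $j$.

*Proof.* Use induction, with $\gamma_1=1$. Join a point that works for $q_1,\dots,q_{h-1}$ to a point maximizing $|q_h|$. Mark $2h+1$ equally spaced points on this segment.

By Lagrange interpolation, there is $\kappa_h\in(0,1]$ with the following property. Among any three marked points there is one where a given polynomial of degree at most two has modulus at least $\kappa_h$ times its maximum modulus on the segment. Each $q_j$ therefore fails this inequality at no more than two marked points. Some marked point works for all $j$, and we take $\gamma_h=\kappa_h\gamma_{h-1}$. ∎

**Proof of Theorem 1(d).** Put $d=2k$. By Ramsey's theorem, choose $R$ such that every $3$-colouring of the pairs from an $R$-element set has a monochromatic subset of size $2d$. If $m<R$, then $N$ is bounded in terms of $k$, and (a) suffices.

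Otherwise put $n=\lfloor m/R\rfloor$, and choose disjoint intervals $B_1<\dots<B_R$ of $n$ blocks each. Since $N/n$ is bounded in terms of $k$, it is enough to bound $\max|a_d|$ below by a positive constant, depending only on $k$, times $n^d$.

For distinct blocks $i,j$, let $\ell_{ij}$ be the Euclidean norm of the sixteen linking numbers between their rings. For $p\ne q$, put
$$F_{pq}=\Bigl(\sum_{i\in B_p,\ j\in B_q}\ell_{ij}^2\Bigr)^{1/2}.$$

Give each ring a coefficient in $[-1,1]$, defining combinations $z_i$ as in Lemma 10. Put
$$T_{pq}=\sum_{i\in B_p,\ j\in B_q}\operatorname{lk}(z_i,z_j).$$
This is a polynomial of degree at most two in the coefficients. If the coefficients are independent random signs, its mean square is $F_{pq}^2$. Hence $\max|T_{pq}|\ge F_{pq}$. By Lemma 11, we can fix the coefficients so that
$$|T_{pq}|\ge\gamma F_{pq}\quad\text{for all }p\ne q,$$
where $\gamma>0$ depends only on $k$.

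Let $C_d$ be $4^d$ times the number of patterns on a set of $d$ blocks, and put $\delta=\gamma/(2C_d)$. Colour each pair $\{p,q\}$ according to whether $T_{pq}>\delta n$, $T_{pq}<-\delta n$, or $|T_{pq}|\le\delta n$. Take a monochromatic family of $2d$ intervals.

*Case 1: the family has one of the first two colours.* Sum the formula of Lemma 10 over all transversals of the family. The result is
$$\sum_\pi w(\pi)\prod_{\{p,q\}\in\pi}T_{pq},$$
where $\pi$ runs over the perfect matchings of the $2d$ intervals. Since $d$ is even and the $T_{pq}$ have a common sign, every product is at least $(\delta n)^d$. Also $w\ge0$ and $w(D_d)=1$. Lemma 9 gives
$$\max|a_d|\ge200^{-2d}(\delta n)^d .$$

*Case 2: the family has the third colour.* Keep $d$ of its intervals. For these, $F_{pq}\le n/(2C_d)$. Put $\nu_i=\operatorname{sgn}(\lambda_i)\,\xi$ and
$$\Lambda_p=\sum_{i\in B_p}|\lambda_i|\ge n.$$
Sum $\nu_J[a_d]$ over all transversals, using (4). The first term of (4) contributes $\prod_p\Lambda_p$.

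Patterns on the different transversals are identified by the order of the intervals. Fix a pattern $(I,\pi,\chi)$ with $I\neq\emptyset$. By (3), $|Z|$ is at most $4^{|I|}$ times the product of the numbers $\ell_{ij}$ over the chords of $\pi$.

These chords form a loopless $2$-regular multigraph on $I$, with $|I|$ edges. Summing the product of the $\ell_{ij}$ over the choices of blocks gives a product of traces, one for each cycle of this multigraph. Each is the trace of a product of at least two matrices $(\ell_{ij})_{i\in B_p,\,j\in B_q}$. Such a trace is at most the product of the Frobenius norms $F_{pq}$ of its factors.

So the total contribution of this pattern has modulus at most
$$4^{|I|}\Bigl(\frac n{2C_d}\Bigr)^{|I|}\prod_{p\notin I}\Lambda_p\ \le\ \frac{4^d}{2C_d}\prod_p\Lambda_p .$$
By the definition of $C_d$, all patterns with $I\neq\emptyset$ together contribute at most $\frac12\prod_p\Lambda_p$ in modulus. The sum over transversals is therefore at least $n^d/2$. Lemma 9 gives
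$$\max|a_d|\ge\tfrac12\,84^{-d}n^d .$$

This completes the proof of Theorem 1. ∎

## 6. Bridge number

**Proof of Proposition 3.** Let $f=uv$. Take a flat embedding of $G/f$, retaining any parallel edges. (Parallel edges do not affect the nIL property.) Let $B$ be a small round ball about the contracted vertex.

Recover $G$ inside $B$ as follows. Draw $f$ as a short segment through the centre. Join $u$ and $v$ to the appropriate points of $\partial B$ by internally disjoint arcs along which the distance from the centre increases.

A cycle of $G$ meets $B$ in at most two arcs. The distance from the centre has a single local minimum on each, so these arcs form a trivial tangle.

If there is at most one arc, the cycle has the knot type of a cycle of $G/f$, and is unknotted. If there are two, its image in $G/f$ consists of two cycles sharing one vertex. This subgraph is planar and flat, so it lies on a sphere by (R1). Its part outside $B$ is therefore also a trivial two-string tangle. The knot is a union of two trivial two-string tangles, so its bridge number is at most two. ∎

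Two questions are not settled here. Can graphs with a nIL edge *deletion* force arbitrarily large bridge number? Is there an IK graph for which deleting and contracting the *same* edge both give nIL graphs?
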